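\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Sign variation, generic subspaces, and the Sperner property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_{n,l}$ be the poset of nonzero vectors in $\{0,+,-\}^n$, taken up to
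negation, which change sign at most $l$ times. Karp and Machacek conjectured that
$P_{n,l}$ is {\itshape Sperner}, i.e.\ that no antichain is larger than the largest
level. We prove this conjecture in a stronger form. For all $a\le b$, the poset of
sign vectors with between $a$ and $b$ sign changes has the strict normalized
matching property. Hence a union of $t$ antichains has maximum size iff it consists
of $t$ largest levels. The same holds for the sign vectors realized by a generic
subspace $W\subseteq\R^n$ but not by a generic subspace $V\subset W$, and more
generally for pairs of uniform oriented matroids. As an application, we determine
the largest antichains among the faces, or the bounded faces, of any hyperplane
arrangement in general position. We also show that normalized matching can fail for
subspaces which are not generic.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

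\noindent A {\itshape sign vector} of length $n$ is an element $X$ of $\{0,+,-\}^n$.
Its {\itshape support} $\underline{X}\subseteq[n]:=\{1,\dots,n\}$ is the set of
positions of its nonzero entries, and its {\itshape sign variation} $\var(X)$ is the
number of sign changes in the word formed by these entries. We write $X\le Y$ if $X$
arises from $Y$ by replacing some entries with $0$. For example,
$(+,0,0,+)\le(+,-,0,+)$, and these two sign vectors have sign variation $0$ and $2$.
A {\itshape projective sign vector} is a pair $\pm X$ with $X\neq 0$, and we put
$\pm X\le\pm Y$ if $X\le Y$ or $X\le -Y$. For $0\le a\le b\le n-1$, we consider the
poset
$$
P_n[a,b]:=\{\pm X : X\neq 0,\ a\le\var(X)\le b\}.
$$
In any poset $P$ of projective sign vectors, the {\itshape level} $P^{(r)}$ consists
of the elements whose support has size $r$. Thus level $r$ of $P_n[a,b]$ has
$\binom{n}{r}\sum_{i=a}^b\binom{r-1}{i}$ elements, and it is nonempty for
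$a+1\le r\le n$.

These posets come from total positivity. By a theorem of Gantmakher and Krein
\cite{GK}, a subspace of $\R^n$ of dimension $l+1$ is totally nonnegative exactly
when the sign patterns of its nonzero vectors lie in $P_{n,l}:=P_n[0,l]$. The poset
$P_{n,l}$ was introduced by Machacek \cite{machacek} as the face poset of a cell
complex in real projective space, and studied further by Bergeron, Dermenjian, and
Machacek \cite{BDM}. The double cover of this complex appeared earlier in Klee and
Novik's construction of centrally symmetric manifolds \cite{KN}. Karp and Williams
\cite{KW} showed that $R_{n,l}:=P_n[l,l]$ is the face poset of the $m=1$
amplituhedron.

A graded poset is {\itshape Sperner} if no antichain is larger than the largest
level, and {\itshape strongly Sperner} if for every $t$, no union of $t$ antichains
is larger than the union of the $t$ largest levels. (See \cite{engel} for
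background.) Karp and Machacek proved the following.

\begin{thm}[\cite{KM}]\label{karp_machacek}~\\
(i) The poset $R_{n,l}$ is strongly Sperner.\\
(ii) The level sizes of $R_{n,l}$, and those of $P_{n,l}$, form log-concave
sequences.
\end{thm}

\noindent They conjectured that $P_{n,l}$ is Sperner as well. To our knowledge, this
has been verified only in special cases. Although $P_{n,l}$ is the disjoint union of
$R_{n,0},\dots,R_{n,l}$, the conjecture does not follow from
Theorem~\ref{karp_machacek}(i), because these pieces attain their largest levels at
different values of $r$ (see Example~\ref{eg_width}).

The paper is organized as follows. In Section~\ref{sec_families} we collect the
facts we need about families of sign vectors. In Section~\ref{sec_local} we prove an
inequality comparing such a family with its restrictions. In
Section~\ref{sec_antichains} we deduce our results on antichains, including the
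conjecture. In Section~\ref{sec_arrangements} we apply them to hyperplane
arrangements, and show that a genericity hypothesis is needed.

\medskip

\noindent We now state our results. The {\itshape shadow} $\partial A$ of
$A\subseteq P^{(r)}$ is the set of elements of $P^{(r-1)}$ lying below some element
of $A$. We say that $P$ has the {\itshape normalized matching property} if
\begin{equation}\label{nmp}
\frac{|\partial A|}{|P^{(r-1)}|}\ \ge\ \frac{|A|}{|P^{(r)}|}
\qquad\text{for all }A\subseteq P^{(r)},
\end{equation}
whenever both levels are nonempty. The property is {\itshape strict} if equality
holds only for $A=\emptyset$ and $A=P^{(r)}$.

\begin{thm}\label{intro_variation}
Let $0\le a\le b\le n-1$.\\
(i) The poset $P_n[a,b]$ has the strict normalized matching property.\\
(ii) It is strongly Sperner. Moreover, for $1\le t\le n-a$, every union of $t$
antichains of maximum size is a union of $t$ levels.\\
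(iii) It has either one or two antichains of maximum size.

In particular $P_{n,l}$ is Sperner, and its largest antichains have size
$$
\max_{1\le r\le n}\ \binom{n}{r}\sum_{i=0}^{l}\binom{r-1}{i}.
$$
\end{thm}

\noindent (See Theorem~\ref{shadow}, Corollary~\ref{antichains}, and
Proposition~\ref{log_concave}.) The case $a=b$ recovers
Theorem~\ref{karp_machacek}(i), together with its cases of equality.

\begin{eg}\label{eg_width}
The largest antichains of $R_{10,0}$, $R_{10,1}$, and $R_{10,2}$ have sizes $252$,
$1050$, and $2100$, and occur at levels $5$, $6$, and $6$. So
Theorem~\ref{karp_machacek} bounds the antichains of $P_{10,2}$ by $3402$. By
Theorem~\ref{intro_variation} the true maximum is $3360$, and level $6$ is the only
antichain of this size.
\end{eg}

Our proof does not use the left-to-right order of the coordinates. It uses only that
a bound on sign variation describes the sign patterns of a generic subspace. We call
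a $k$-dimensional subspace $V\subseteq\R^n$ {\itshape generic} if its projection onto
any $k$ coordinates is an isomorphism. We say that $V$ {\itshape realizes} a sign
vector $X$ if $X\le\sign(v)$ for some $v\in V$. For subspaces $V\subsetneq W$, let
$$
P(V,W):=\{\pm X : \text{$W$ realizes $X$, and $V$ does not}\}.
$$

\begin{thm}\label{intro_subspaces}
If $V\subsetneq W$ are generic subspaces of $\R^n$, then $P(V,W)$ satisfies (i),
(ii), and (iii) of Theorem~\ref{intro_variation}, with $a:=\dim V$.
\end{thm}

\begin{eg}\label{eg_polynomials}
Let $V_k$ be the space of vectors $(f(1),\dots,f(n))$, where $f$ is a real polynomial
of degree less than $k$. It is generic, and it realizes a nonzero $X$ iff
$\var(X)<k$. Hence $P_n[a,b]=P(V_a,V_{b+1})$.
\end{eg}

Passing to orthogonal complements gives a statement about arrangements, whose faces
we order by inclusion of closures and grade by dimension.

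\begin{cor}\label{intro_arrangements}
Let $n>d\ge 1$. The following posets are strongly Sperner, and in each of them, every
antichain of maximum size consists of all elements of some one dimension:\\
(i) the faces of an arrangement of $n$ hyperplanes in $\R\mathbb{P}^d$, no $d+1$ of
which have a common point;\\
(ii) the bounded faces of an arrangement of $n$ hyperplanes in $\R^d$, any $d$ of
which meet in exactly one point and no $d+1$ of which have a common point.
\end{cor}

\noindent (See Theorem~\ref{arrangements}.) For the cyclic arrangement, the poset in
(ii) is $R_{n,n-d-1}$ \cite{KW}.

\begin{rmk}\label{rmk_credit}
The closest earlier argument comes from learning theory. Rubinstein, Bartlett, and
Rubinstein \cite{RBR}, refining a shifting argument of Haussler \cite{haussler} and
confirming a conjecture of Kuzmin and Warmuth \cite{KuW}, proved that a family
$\cF\subseteq\{+,-\}^m$ of Vapnik--Chervonenkis dimension at most $d$ spans at most
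$$
|\cF|\cdot m\sum_{i\le d-1}\binom{m-1}{i}\Big/\sum_{i\le d}\binom{m}{i}
$$
edges of the cube. Our key inequality (Theorem~\ref{local}) is a relative and
centrally symmetric version of this bound, with its cases of equality, and we follow
their strategy of compressing to a family closed under taking subsets. In the case
needed for $P_{n,l}$, the inequality itself can also be obtained from their theorem
by the averaging step in our proof.
\end{rmk}

\begin{rmk}
We prove everything for {\itshape uniform families} of sign vectors
(Definition~\ref{defn_uniform}). These include the sets of topes of all uniform
oriented matroids, realizable or not. No knowledge of oriented matroids is needed to
read the proofs.
\end{rmk}

\section{Uniform families and shattering}\label{sec_families}

\noindent Let $E$ be a finite set. A {\itshape family on $E$} is a subset
$\cF\subseteq\{+,-\}^E$, and it is {\itshape symmetric} if $\cF=-\cF$. For
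$I\subseteq E$, we write $\cF_I:=\{X|_I : X\in\cF\}$ for its {\itshape restriction}
to $I$. We use the convention $\binom{m}{i}=0$ unless $0\le i\le m$.

\begin{defn}[uniform family]\label{defn_uniform}
Let $k\ge 0$. A symmetric family $\cT$ on a nonempty set $E$ is {\itshape uniform of
rank $k$} if
$$
|\cT_I|=2\sum_{i<k}\binom{|I|-1}{i}\qquad\text{for all nonempty }I\subseteq E.
$$
\end{defn}

\noindent We allow $k>|E|$, so that every restriction of $\cT$ to a nonempty set is
again uniform of rank $k$. The uniform family of rank $0$ is empty.

\begin{eg}\label{eg_uniform}
(i) Let $\cT(k):=\{X\in\{+,-\}^n : \var(X)<k\}$. Deleting entries of a word cannot
increase its sign variation, and repeating entries does not change it. So $\cT(k)_I$
consists of all words on $I$ with fewer than $k$ sign changes. A word is determined by
its first letter and the positions of its sign changes, whence $\cT(k)$ is uniform of
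rank $k$.

(ii) Let $V\subseteq\R^n$ be generic of dimension $k$, and let $\cT(V)$ be the set of
sign vectors of those $v\in V$ with no zero coordinate. For nonempty $I$, the elements
of $\cT(V)_I$ correspond to the regions cut out of $V$ by the $|I|$ hyperplanes
$v_i=0$ ($i\in I$), which are in general position. By Schl\"afli's count of these
regions (Theorem~1 of \cite{cover}), $\cT(V)$ is uniform of rank $k$. Also, $V$
realizes a sign vector $X$ with support $I\neq\emptyset$ iff $X|_I\in\cT(V)_I$.

(iii) The topes of a uniform oriented matroid of rank $k\ge 1$ form a uniform family
of rank $k$, by the tope count in Section~4.6 of \cite{BLSWZ}. See \cite{GW} for the
relation between such counting conditions and pseudohyperplane arrangements.
\end{eg}

\begin{defn}[poset of a pair]\label{defn_pair}
Let $\cS\subseteq\cT$ be uniform families on $[n]$ of ranks $j$ and $k$, where
$0\le j<k\le n$. We let $P(\cS,\cT)$ be the poset of projective sign vectors $\pm X$
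such that $X|_I\in\cT_I\setminus\cS_I$, where $I=\underline{X}$. The number of its
elements with a given support of size $r\ge 1$ is
\begin{equation}\label{weights}
w_r:=\sum_{i=j}^{k-1}\binom{r-1}{i},
\end{equation}
which is positive iff $r\ge j+1$.
\end{defn}

\noindent By Example~\ref{eg_uniform}, we have
\begin{equation}\label{special_cases}
P_n[a,b]=P(\cT(a),\cT(b+1))\qquad\text{and}\qquad P(V,W)=P(\cT(V),\cT(W)),
\end{equation}
for generic $V\subsetneq W$.

A family $\cF$ on $E$ {\itshape shatters} $A\subseteq E$ if $\cF_A=\{+,-\}^A$. It
{\itshape contains an $A$-cube} if there is some $Y\in\{+,-\}^{E\setminus A}$ all of
whose extensions to $E$ lie in $\cF$. The next notion interpolates between these two.
It is the {\itshape order shattering} of Anstee, R\'onyai, and Sali \cite{ARS}, and
describes the outcome of the compressions of Alon \cite{alon} and Frankl
\cite{frankl}.

\begin{defn}[order shattering]\label{defn_D}
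Let $\cF$ be a family on a totally ordered set $E=\{e_1<\dots<e_m\}$. We let
$\cD(\cF)$ be the set of $A\subseteq E$ for which the statement
\begin{equation}\label{statement}
(\mathsf{Q}_1X_{e_1})\,(\mathsf{Q}_2X_{e_2})\cdots(\mathsf{Q}_mX_{e_m})\quad X\in\cF
\end{equation}
is true, where each variable ranges over $\{+,-\}$, and the quantifier $\mathsf{Q}_i$
is $\forall$ if $e_i\in A$ and $\exists$ if $e_i\notin A$.
\end{defn}

\begin{eg}
Let $\cF=\{(+,+),(-,-)\}$ on $\{1<2\}$. For every $X_1$ there is an $X_2$ with
$X\in\cF$, but no $X_1$ works for every $X_2$. We get $\cD(\cF)=\{\emptyset,\{1\}\}$,
although $\cF$ also shatters $\{2\}$.
\end{eg}

The following properties are essentially known \cite{ARS,BR}; we include the short
proofs.

\begin{lem}\label{D_properties}
Let $\cF$ be a family on a totally ordered finite set $E$.\\
(i) We have $|\cD(\cF)|=|\cF|$.\\
(ii) The collection $\cD(\cF)$ is closed under taking subsets, and
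$\cD(\cF)\subseteq\cD(\cG)$ if $\cF\subseteq\cG$.\\
(iii) For $e\in E$, we have
$\{A\in\cD(\cF) : e\notin A\}\subseteq\cD(\cF_{E\setminus\{e\}})$.\\
(iv) Every $A\in\cD(\cF)$ is shattered by $\cF$.\\
(v) Suppose that equality holds in (iii) for every $e\in E$ and every total order on
$E$. Then every set $A$ shattered by $\cF$ lies in $\cD(\cF)$, and $\cF$ contains an
$A$-cube.
\end{lem}

\begin{proof}
(i) This is clear if $E=\emptyset$. Otherwise let $e:=\max E$, and let $\cF'$ and
$\cF''$ consist of the words on $E\setminus\{e\}$ having at least one, and exactly
two, extensions in $\cF$. Then $|\cF|=|\cF'|+|\cF''|$. Evaluating the innermost
quantifier in \eqref{statement} gives
$\cD(\cF)=\cD(\cF')\sqcup\{A\cup\{e\} : A\in\cD(\cF'')\}$, and we conclude by
induction.

(ii) A true statement \eqref{statement} remains true if we replace a $\forall$ by
$\exists$, or enlarge $\cF$.

(iii) A true statement \eqref{statement} remains true if we move an existential
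quantifier to the innermost position. For $e\notin A$, the statement obtained by so
moving $\exists X_e$ says precisely that $A\in\cD(\cF_{E\setminus\{e\}})$.

(iv) Move the existential quantifiers to the innermost position one after another.
In the resulting statement all universal quantifiers come first, so it says that
$\cF$ shatters $A$.

(v) The hypothesis says that, whatever the order, moving an existential quantifier to
the innermost position does not change the truth value of \eqref{statement}. Hence for
every order, \eqref{statement} is equivalent to the statement that $\cF$ shatters $A$.
For an order in which the elements of $A$ come last, \eqref{statement} says that $\cF$
contains an $A$-cube.
\end{proof}

To apply this to symmetric families, we fix the sign of one coordinate. For a
symmetric family $\cF$ on $E$ and $p\in E$, define the family
$$
\cF^p:=\{X|_{E\setminus\{p\}} : X\in\cF,\ X_p=+\}
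$$
on $E\setminus\{p\}$. By symmetry,
\begin{equation}\label{halving}
|(\cF^p)_I|=\tfrac12|\cF_{I\cup\{p\}}|\qquad\text{for all }I\subseteq E\setminus\{p\}.
\end{equation}
In particular, $\cF^p$ shatters $I$ iff $\cF$ shatters $I\cup\{p\}$.

\begin{lem}\label{D_uniform}
If $\cT$ is a uniform family of rank $k$ on $E$ and $p\in E$, then for every total
order on $E\setminus\{p\}$ we have
$\cD(\cT^p)=\{A\subseteq E\setminus\{p\} : |A|<k\}$.
\end{lem}

\begin{proof}
If $A\in\cD(\cT^p)$, then Lemma~\ref{D_properties}(iv) and \eqref{halving} give
$2^{|A|}=\sum_{i<k}\binom{|A|}{i}$, so $|A|<k$. Both collections have
$\sum_{i<k}\binom{|E|-1}{i}$ members, by Lemma~\ref{D_properties}(i), so they are
equal.
\end{proof}

\section{Relating a symmetric family and its restrictions}\label{sec_local}

\noindent In this section we work over a single support. We show that if a symmetric
family lies between two uniform families, then deleting a random coordinate does not
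decrease its expected relative density.

\begin{thm}\label{local}
Let $\cS\subseteq\cT$ be uniform families of ranks $j<k$ on a set $E$ of size
$r\ge j+2$, and let $\cF$ be a symmetric family with $\cS\subseteq\cF\subseteq\cT$.
Then
\begin{equation}\label{local_inequality}
\frac1r\sum_{e\in E}
\frac{|\cF_{E\setminus\{e\}}\setminus\cS_{E\setminus\{e\}}|}
     {|\cT_{E\setminus\{e\}}\setminus\cS_{E\setminus\{e\}}|}
\ \ge\ \frac{|\cF\setminus\cS|}{|\cT\setminus\cS|},
\end{equation}
with equality iff $\cF=\cS$ or $\cF=\cT$.
\end{thm}

\begin{eg}
Let $E=[3]$, $\cS=\emptyset$, and
$\cT=\cT(2)=\{\pm(+,+,+),\pm(+,+,-),\pm(+,-,-)\}$. The family
$\cF=\{\pm(+,+,+),\pm(+,+,-)\}$ has density $\frac23$. Deleting coordinate $1$, $2$,
or $3$ gives density $1$, $1$, or $\frac12$. Thus one deletion lowers the density, but
the average $\frac56$ exceeds $\frac23$.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{local}]
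The idea is that $\cD$ turns $\cT\setminus\cS$ into a union of consecutive levels of
a Boolean lattice, and $\cF\setminus\cS$ into a part of it which favors the smaller
sets. Smaller sets are more likely to avoid the deleted coordinate.

Let $m:=r-1$, let $w_r$ and $w_{r-1}$ be as in \eqref{weights}, and put
$$
\alpha:=\frac{|\cF\setminus\cS|}{2w_r},\qquad
c_e:=\tfrac12|\cF_{E\setminus\{e\}}\setminus\cS_{E\setminus\{e\}}|\quad(e\in E).
$$
Then \eqref{local_inequality} reads $\sum_{e\in E}c_e\ge r\alpha w_{r-1}$.

Fix $p\in E$ and any total order on $E':=E\setminus\{p\}$, and let
$\cD:=\cD(\cF^p)$. By Lemmas~\ref{D_properties}(ii) and \ref{D_uniform}, $\cD$
contains every subset of $E'$ of size less than $j$, and none of size $k$ or more. For
$0\le i\le m$, let $d_i$ be the proportion of the $i$-subsets of $E'$ which lie in
$\cD$. Since $\cD$ is closed under taking subsets, counting inclusions between its
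members of sizes $i$ and $i+1$ gives
$(i+1)\binom{m}{i+1}d_{i+1}\le(m-i)\binom{m}{i}d_i$ for $i<m$, that is,
\begin{equation}\label{decreasing}
d_0\ge d_1\ge\dots\ge d_m.
\end{equation}
Let $J:=\{j,j+1,\dots,\min(k-1,m)\}$. We have
\begin{equation}\label{three_sums}
\sum_{i\in J}\binom{m}{i}=w_r,\qquad
\sum_{i\in J}\binom{m}{i}d_i=\alpha w_r,\qquad
\sum_{i\in J}\binom{m}{i}(m-i)=mw_{r-1},
\end{equation}
where the second identity follows from Lemma~\ref{D_properties}(i), and the third
from $\binom{m}{i}(m-i)=m\binom{m-1}{i}$.

Now let $e\in E'$. By \eqref{halving} and Lemma~\ref{D_properties}(i) and (iii),
\begin{equation}\label{avoid}
\tfrac12|\cF_{E\setminus\{e\}}|
=\bigl|\cD\bigl((\cF^p)_{E'\setminus\{e\}}\bigr)\bigr|
\ \ge\ |\{A\in\cD : e\notin A\}|.
\end{equation}
Exactly $\sum_{i<j}\binom{m-1}{i}=\frac12|\cS_{E\setminus\{e\}}|$ of the sets counted
on the right have size less than $j$. Hence $c_e$ is at least the number of $A\in\cD$
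with $|A|\ge j$ and $e\notin A$. Summing over $e\in E'$, we get
\begin{equation}\label{first_step}
\sum_{e\in E'}c_e\ \ge\ \sum_{i\in J}\binom{m}{i}d_i(m-i).
\end{equation}
On the other hand, \eqref{three_sums} and \eqref{decreasing} give
\begin{equation}\label{second_step}
\sum_{i\in J}\binom{m}{i}d_i(m-i)-\alpha mw_{r-1}
=\frac{1}{w_r}\sum_{\substack{i,i'\in J\\ i<i'}}
\binom{m}{i}\binom{m}{i'}(d_i-d_{i'})(i'-i)\ \ge\ 0.
\end{equation}
Therefore
\begin{equation}\label{one_pivot}
\sum_{e\in E\setminus\{p\}}c_e\ \ge\ \alpha mw_{r-1}.
\end{equation}
We add these inequalities over the $r$ choices of $p$. Each $c_e$ appears $m$ times,
so $\sum_{e\in E}c_e\ge r\alpha w_{r-1}$, as required.

Equality clearly holds if $\cF=\cS$ or $\cF=\cT$. Conversely, suppose that equality
holds. If $\cF$ is empty then $\cF=\cS$, so we assume that $\cF\neq\emptyset$. We have
equality in \eqref{one_pivot} for every $p$. Neither side of \eqref{one_pivot} depends
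on the order chosen on $E'$, so we have equality in \eqref{avoid} and
\eqref{second_step} for every $p$, every order, and every $e\in E'$. In particular,
Lemma~\ref{D_properties}(v) applies to each $\cF^p$.

Let $t$ be the largest size of a set shattered by $\cF$. Since $\cF$ is nonempty and
symmetric, $t\ge 1$. We claim that $\cF$ shatters every $t$-subset of $E$. Let $B$ be
a shattered $t$-subset, let $p\in B$, and put $A:=B\setminus\{p\}$. Then $\cF^p$
shatters $A$, so it contains an $A$-cube by Lemma~\ref{D_properties}(v), and hence so
does $\cF$. This cube and its negative together shatter $A\cup\{q\}$, for every
$q\in E\setminus A$. Thus the shattered $t$-subsets are closed under exchanging one
element, which proves the claim.

Consequently, for any $p$, the sets shattered by $\cF^p$ are exactly the subsets of
$E\setminus\{p\}$ of size less than $t$. By Lemma~\ref{D_properties}(iv) and (v),
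these sets form $\cD(\cF^p)$, so every $d_i$ is $0$ or $1$. Equality in
\eqref{second_step} says that $d_i$ is constant on $J$, and by \eqref{three_sums} this
constant is $\alpha$. Hence $\alpha\in\{0,1\}$, i.e.\ $\cF=\cS$ or $\cF=\cT$.
\end{proof}

\section{Shadows and antichains}\label{sec_antichains}

\noindent Throughout this section, $P:=P(\cS,\cT)$ is as in
Definition~\ref{defn_pair}. Its nonempty levels are $P^{(r)}$ for $j+1\le r\le n$, and
they have sizes $N_r:=\binom{n}{r}w_r$. In view of \eqref{special_cases}, the three
results below prove Theorems~\ref{intro_variation} and \ref{intro_subspaces}.

\begin{thm}\label{shadow}
The poset $P$ has the strict normalized matching property.
\end{thm}

\begin{proof}
Let $j+2\le r\le n$ and $A\subseteq P^{(r)}$. For an $r$-subset $E\subseteq[n]$, let
$\alpha(E)$ be the proportion of the $w_r$ elements of $P$ with support $E$ which lie
in $A$. For an $(r-1)$-subset $I$, let $\beta(I)$ be the proportion of the $w_{r-1}$
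elements of $P$ with support $I$ which lie in $\partial A$.

Given $E$, consider the symmetric family
$$
\cF:=\cS_E\cup\{X|_E : \pm X\in A,\ \underline{X}=E\},
$$
which lies between the uniform families $\cS_E$ and $\cT_E$. Any word in
$\cF_{E\setminus\{e\}}\setminus\cS_{E\setminus\{e\}}$ is the restriction of some $X$
with $\pm X\in A$, and it belongs to
$\cT_{E\setminus\{e\}}\setminus\cS_{E\setminus\{e\}}$. So after padding with zeros it
represents an element of $\partial A$. Hence Theorem~\ref{local} gives
\begin{equation}\label{fiber}
\frac1r\sum_{e\in E}\beta(E\setminus\{e\})\ \ge\ \alpha(E).
\end{equation}
We average over $E$. Deleting a uniformly random element of a uniformly random
$r$-subset gives a uniformly random $(r-1)$-subset, so we obtain
$|\partial A|/N_{r-1}\ge|A|/N_r$.

If equality holds, then it holds in \eqref{fiber}, and therefore in
\eqref{local_inequality}, for every $E$. By Theorem~\ref{local} each $\alpha(E)$ is
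$0$ or $1$. Since $0\le\beta\le 1$, equality in \eqref{fiber} then forces
$\beta(E\setminus\{e\})=\alpha(E)$ for all $e\in E$. Thus $\alpha$ takes the same value
on any two $r$-subsets with $r-1$ common elements. It is therefore constant, and $A$ is
empty or all of $P^{(r)}$.
\end{proof}

Applying \eqref{nmp} to single elements and to whole levels shows that all minimal
elements of $P$ lie in level $j+1$, and all maximal elements in level $n$. Since $P$
contains every projective sign vector lying between two of its elements, $P$ is graded
by its levels. The passage from normalized matching to antichains is standard
\cite{engel}; we give it in order to keep track of equality.

\begin{cor}\label{antichains}~\\
(i) Every antichain $A\subseteq P$ satisfies
$\sum_{r=j+1}^n|A\cap P^{(r)}|/N_r\le 1$, with equality iff $A$ is a nonempty level.\\
(ii) For $1\le t\le n-j$, the size of a union of $t$ antichains is at most the sum of
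the $t$ largest $N_r$. Equality holds only for a union of $t$ levels.
\end{cor}

\begin{proof}
(i) Let $A_r:=A\cap P^{(r)}$. Put $B_n:=A_n$, and $B_r:=A_r\cup\partial B_{r+1}$ for
$r=n-1,\dots,j+1$. Each element of $\partial B_{r+1}$ lies strictly below an element of
$A$, so these unions are disjoint. By Theorem~\ref{shadow},
$$
\frac{|B_r|}{N_r}\ \ge\ \frac{|A_r|}{N_r}+\frac{|B_{r+1}|}{N_{r+1}},
$$
and hence $1\ge|B_{j+1}|/N_{j+1}\ge\sum_r|A_r|/N_r$. Suppose that the sum equals $1$,
and take the largest $r$ with $A_r\neq\emptyset$, so that $B_r=A_r$. If $r=j+1$, then
$A=P^{(j+1)}$. Otherwise $A_r$ satisfies \eqref{nmp} with equality, so $A_r=P^{(r)}$,
and all other terms of the sum vanish.

(ii) Let $F$ be a union of $t$ antichains, which we may take to be disjoint, and let
$\varphi_r:=|F\cap P^{(r)}|/N_r$. By (i), $\sum_r\varphi_r\le t$. Let $L$ index $t$
largest levels, and let $N:=\min_{r\in L}N_r>0$. Then
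$$
\sum_{r\in L}N_r-|F|
=\sum_{r\in L}(1-\varphi_r)N_r-\sum_{r\notin L}\varphi_rN_r
\ \ge\ N\Bigl(t-\sum_r\varphi_r\Bigr)\ \ge\ 0.
$$
If the left side is zero, then each of the $t$ antichains satisfies (i) with equality,
and so is a level.
\end{proof}

It remains to count the largest levels. The following extends
Theorem~\ref{karp_machacek}(ii).

\begin{prop}\label{log_concave}
The ratios $N_{r+1}/N_r$ are strictly decreasing for $j+1\le r\le n-1$. Hence $P$ has
one or two largest levels, and these are its only antichains of maximum size.
\end{prop}

\begin{proof}
Since $N_{r+1}/N_r=\frac{n-r}{r+1}\cdot\frac{w_{r+1}}{w_r}$, it suffices to show that
$w_{r+1}/w_r$ is weakly decreasing for $r\ge j+1$. By Pascal's rule,
$$
\frac{w_{r+1}}{w_r}=2+\frac{\binom{r-1}{j-1}}{w_r}-\frac{\binom{r-1}{k-1}}{w_r}.
$$
For $0\le i\le i'$, the ratio $\binom{m}{i'}/\binom{m}{i}$ is weakly increasing in
$m\ge i$. So the first fraction on the right is weakly decreasing in $r$ (it is zero if
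$j=0$). The second fraction is zero for $r<k$ and weakly increasing for $r\ge k$. The
last assertion follows from Corollary~\ref{antichains}(ii) with $t=1$.
\end{proof}

\begin{rmk}
The inequality \eqref{nmp} also holds if we do not identify $X$ with $-X$. Indeed, for
any subset $A$ of a level we then have
$$
2|\partial A|=|\partial A|+|\partial(-A)|
\ \ge\ |\partial(A\cup -A)|+|\partial(A\cap -A)|,
$$
and Theorem~\ref{shadow} applies to the two symmetric sets on the right, whose sizes
add up to $2|A|$. The inequalities of Corollary~\ref{antichains} follow as before. In
particular, the posets of nonempty faces of the complexes of Klee and Novik \cite{KN}
are strongly Sperner.
\end{rmk}

\section{Faces of arrangements, and the role of genericity}\label{sec_arrangements}

\noindent We now interpret $P(V,W)$ geometrically. We regard the empty set as a flat
of dimension $-1$.

\begin{thm}\label{arrangements}
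Consider $n>d$ hyperplanes in $\R\mathbb{P}^d$, no $d+1$ of which have a common point.
Let $\Lambda$ be a flat of dimension $c$, where $-1\le c<d$, such that no point of
$\Lambda$ lies on $c+1$ of the hyperplanes. Then the poset of those faces of the
arrangement whose closures are disjoint from $\Lambda$, graded by dimension, has the
strict normalized matching property. It is strongly Sperner, and each of its antichains
of maximum size is a level.
\end{thm}

\noindent Corollary~\ref{intro_arrangements} consists of the cases in which $\Lambda$
is empty, and in which $\Lambda$ is the hyperplane at infinity.

\begin{proof}
Linear forms defining the hyperplanes embed $\R^{d+1}$ as a subspace
$U\subseteq\R^n$, and $\Lambda$ corresponds to a subspace $U'\subsetneq U$ of dimension
$c+1$. Our hypotheses say that $U$ and $U'$ are generic. The orthogonal complement of a
generic $k$-dimensional subspace contains no nonzero vector supported on $k$
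coordinates, so it is generic too. Thus $V:=U^\perp$ and $W:=(U')^\perp$ are generic,
and $V\subsetneq W$.

The faces of the arrangement correspond to the projective sign vectors
$\pm\sign(u)$ for $u\in U\setminus\{0\}$. This correspondence is an isomorphism of
posets, and a face with support of size $r$ has dimension $d-n+r$. By Gordan's theorem
of the alternative, a subspace fails to realize $X$ iff its orthogonal complement
contains a vector $u\neq 0$ with $\sign(u)\le X$. A nonzero $u\in U$ has at most $d$
zero coordinates, and since $U$ is generic, we can give these coordinates arbitrary
signs by a small perturbation within $U$. Hence $V$ fails to realize $X$ iff $\pm X$ is
a face. Likewise, $W$ realizes such an $X$ iff the closure of this face is disjoint
from $\Lambda$. So the poset in question is $P(V,W)$, and we apply
Theorem~\ref{intro_subspaces}.
\end{proof}

We end by showing that normalized matching can fail without genericity, even when
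$V=0$.

\begin{eg}\label{nongeneric}
Let $G$ be the graph consisting of an edge $e$ together with $m$ internally disjoint
paths of length $10$ joining the ends of $e$. Direct all edges from one end of $e$
toward the other, and let $W\subseteq\R^{10m+1}$ be the space of differences
$f(\text{head})-f(\text{tail})$, where $f$ is a real function on the vertices. A sign
vector orients the edges in its support, and $W$ realizes it iff this partial
orientation has no directed cycle. Let $\rho_r$ be the number of elements of level $r$
of $P(0,W)$ whose support contains $e$, divided by the number whose support does not.
The latter elements form a lower order ideal, so \eqref{nmp} would imply that $\rho_r$
is weakly increasing in $r$. We show that this is false for large $m$.

Choose $r$ of the $10m$ path edges uniformly at random, and orient them uniformly at
random. Let $F$ and $B$ be the numbers of paths which are oriented entirely forward and
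entirely backward. Writing $\Pr_r$ for probabilities in this experiment, we have
$$
\rho_r
=\frac{2\cdot 2^{r-1}\binom{10m}{r-1}\Pr_{r-1}[B=0]}
      {2^r\binom{10m}{r}\Pr_r[F=0\text{ or }B=0]}
=\frac{r}{10m-r+1}\cdot\frac{\Pr_{r-1}[B=0]}{\Pr_r[F=0\text{ or }B=0]}.
$$
Fix $\lambda>0$, and let $m\to\infty$ with $r\sim 20m(\lambda/m)^{1/10}$. With $(x)_s$
denoting the falling factorial, for fixed $s,t\ge 0$ we have
$$
\mathbb{E}[(F)_s(B)_t]
=(m)_{s+t}\,2^{-10(s+t)}\frac{(r)_{10(s+t)}}{(10m)_{10(s+t)}}
\longrightarrow\lambda^{s+t}.
$$
By the method of moments, $F$ and $B$ converge to independent Poisson variables of mean
$\lambda$, and the same holds with $r-1$ in place of $r$. Therefore
$$
\tfrac12m^{1/10}\rho_r\longrightarrow\frac{\lambda^{1/10}}{2-\exp(-\lambda)}.
$$
This limit exceeds $0.72$ for $\lambda=\frac1{10}$, and is less than $0.62$ for
$\lambda=1$. So for large $m$ the sequence $\rho_r$ is not weakly increasing, and
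$P(0,W)$ does not have the normalized matching property.
\end{eg}

\noindent This example does not decide whether $P(0,W)$ is Sperner for every subspace
$W$, and we leave that question open.

\end{document}
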